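\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathrm{F}}
\newcommand{\PO}{\mathcal{P}_{\Omega}}
\newcommand{\Ls}{L^{\star}}
\newcommand{\Lc}{L_{\mathrm{cvx}}}
\newcommand{\ts}{\tau^{\star}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bw}{\bar w}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Square-root matrix completion under unknown non-uniform sampling,\\ and its sharp tuning threshold}
\author{Claude}
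\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Ma showed that the square-root nuclear norm estimator completes a noisy low-rank matrix at the optimal rate without knowing the noise level, provided that the sampling is uniform, the matrix is well conditioned, and the signal is strong. We prove Frobenius, spectral and entrywise bounds for the same unweighted estimator when each entry has its own unknown sampling probability, subject to a bounded ratio between these probabilities. Nothing is assumed about the singular values or the noise level. The Frobenius bound is of optimal order, and for bounded rank and incoherence $O(n\log n)$ observations suffice. Non-uniform sampling can inflate the spectral error by a factor of order $\sqrt r$, where $r$ is the rank, and by no more. For uniform sampling we show that the regularization parameter has a sharp threshold at $2/\sqrt n$, and we compute the exact asymptotic error above it.
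\end{abstract}

\section{Introduction}

In noisy matrix completion one estimates a rank-$r$ matrix $\Ls\in\mathbb R^{n\times n}$ from the data
\[
M_{ij}=\Ls_{ij}+E_{ij},\qquad (i,j)\in\Omega,
\]
where $E$ is noise and $\Omega$ is a random set of positions. Let $\PO$ set the entries outside $\Omega$ to zero. The matrix analogue of the square-root Lasso \cite{BCW11} is
\begin{equation}\label{eq:sqrt}
\min_{L\in\mathbb R^{n\times n}}\quad \|\PO(L-M)\|_\F+\lambda\|L\|_* .
\end{equation}
Its attraction is that $\lambda$ can be chosen without knowing the noise level $\sigma$.

Yang and Ma \cite[Theorem 1]{YM22} analyzed \eqref{eq:sqrt} with $\lambda=C_\lambda/\sqrt n$ for a large constant $C_\lambda$. They assume i.i.d.\ noise, a common sampling probability $p$, and
\begin{equation}\label{eq:YM}
np\gtrsim \kappa^4\mu^2r^2\log^3n,\qquad \sigma\sqrt{n/p}\lesssim \sigma_{\min}/\sqrt{\kappa^4\mu r\log n}.
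\end{equation}
Here $\mu$, $\kappa$ and $\sigma_{\min}$ are the incoherence, the condition number and the least nonzero singular value of $\Ls$. Their relative errors in Frobenius, entrywise and spectral norm are $(\sigma/\sigma_{\min})\sqrt{n/p}$ multiplied by $\kappa$, $\sqrt{\kappa^3\mu r\log n}$ and $1$, respectively. For non-uniform sampling, the known bounds for square-root estimators \cite{Klo14,LW24} require an extra constraint $\|L\|_\infty\le a$. They give Frobenius error proportional to $\max\{\sigma,a\}$, which does not vanish with the noise. Yang and Ma list the improvement of such bounds as an open problem. We therefore ask:

\medskip
\emph{Does the estimator \eqref{eq:sqrt} stay accurate when the sampling probabilities are unequal and unknown, and how small may $\lambda$ be?}

\paragraph{Our contributions.}
Theorem~\ref{thm:main} bounds the error of \eqref{eq:sqrt} in all three norms for arbitrary unknown probabilities $p_{ij}\in[p,Kp]$ and heteroscedastic noise. The estimator is neither reweighted nor constrained. The theorem has no condition number and no signal strength assumption, and its uniform case implies the theorem of Yang and Ma. Theorem~\ref{thm:sharp} shows that, for uniform sampling, the critical value of $C_\lambda$ is $2$, and it gives the exact asymptotic Frobenius and spectral errors for each $C_\lambda>2$. Theorem~\ref{thm:omega} shows that the price of non-uniformity in our spectral bound is real.

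Under non-uniform sampling we have no guarantee that the solution has rank $r$, so we do not compare it with a rank-$r$ nonconvex solution as in \cite{CCFMY20,YM22}. We work directly with the convex program. The main tool is a stability inequality built on a ``soft projector'' that is read off from the optimality conditions. It needs no eigengap, and it remains valid up to the edge of the noise spectrum.

\paragraph{Notation.}
The spectral, Frobenius, nuclear and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$. For vectors, $\|\cdot\|$ is Euclidean. The $i$-th row of $F$, as a column vector, is $F_i$, and $\|F\|_{2,\infty}=\max_i\|F_i\|$. The entrywise product is $\circ$. For nonnegative weights $w$, put $\|F\|_w^2=\sum_{i,j}w_{ij}F_{ij}^2$. Scalar functions act on symmetric matrices through their eigenvalues; in particular $Y=Y_+-Y_-$ with $Y_\pm\succeq0$. Soft thresholding is $f_a(y)=\operatorname{sign}(y)(|y|-a)_+$. Positive constants $C,c$ may change from line to line and depend only on the parameters $K,\delta$ below.

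\section{Main results}

Fix $K\ge1$. We first describe the sampling, the noise and the unknown matrix.

\begin{assumption}\label{as:p}
The events $(i,j)\in\Omega$ are independent with probabilities $p_{ij}$. With $p=\min_{i,j}p_{ij}$, we have $p_{ij}\le Kp$. We write $m=\sum_{i,j}p_{ij}$.
\end{assumption}

\begin{assumption}\label{as:E}
The $E_{ij}$ are centered, independent, and independent of $\Omega$. Their sub-Gaussian norms are at most $K\sigma$, where $\sigma^2=m^{-1}\sum_{i,j}p_{ij}\EE E_{ij}^2>0$.
\end{assumption}

\begin{assumption}\label{as:L}
The compact SVD $\Ls=U^\star\Sigma^\star V^{\star\top}$ satisfies $\|U^\star\|_{2,\infty},\|V^\star\|_{2,\infty}\le\sqrt{\mu r/n}$.
\end{assumption}

Let $v$ be the largest row or column sum of the matrix $[p_{ij}\EE E_{ij}^2]$. Define
\[
\lambda^\star=\frac{2\sqrt v}{\sigma\sqrt m},\qquad
\omega=\min\Big\{\sqrt r,\ \sup_{\|Y\|\le1}\big\|[p/p_{ij}]\circ Y\big\|\Big\}.
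\]
Always $2/\sqrt n\le\lambda^\star\le C/\sqrt n$ and $1\le\omega\le\sqrt r$. For uniform sampling, and more generally for $p_{ij}=a_ib_j$, we have $\omega=1$.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$. Suppose that Assumptions~\ref{as:p}--\ref{as:L} hold and that
\begin{equation}\label{eq:sample}
np\ge C\omega^4\mu r(\mu r+\log n)
\end{equation}
for a sufficiently large $C$. With probability $1-O(n^{-3})$ the following holds simultaneously for all
\begin{equation}\label{eq:window}
(1+\delta)\lambda^\star\le\lambda\le c\sqrt{p/r}.
\end{equation}
With $\ts=\lambda\sigma\sqrt m/p$, every solution $\Lc$ of \eqref{eq:sqrt} satisfies
\begin{subequations}\label{eq:main}
\begin{align}
\max\big\{\|\Lc-\Ls\|_\F,\ p^{-1/2}\|\PO(\Lc-\Ls)\|_\F\big\}&\le3\sqrt r\,\ts,\label{eq:fro}\\
\|\Lc-\Ls\|_\infty&\le C\,\frac{\omega^2\mu r+\log n}{n}\,\ts,\label{eq:inf}\\
\|\Lc-\Ls\|&\le5\omega\ts.\label{eq:op}
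\end{align}
\end{subequations}
If all $p_{ij}$ are equal, then also $\operatorname{rank}\Lc\le r$ and
\begin{equation}\label{eq:inf2}
\|\Lc-\Ls\|_\infty\le\frac{C\ts}{n}\Big(\sqrt{\mu r(\mu r+\log n)}+\min\Big\{1,\frac{\ts}{\sigma_{\min}}\Big\}\log n\Big).
\end{equation}
\end{theorem}

In the comments below we take $\lambda\asymp n^{-1/2}$, so that $\ts\asymp\sigma\sqrt{n/p}$.

\paragraph{Optimal Frobenius error.}
The bound \eqref{eq:fro} has the minimax order $\sigma\sqrt{nr/p}$ \cite{NW12,CCFMY20}, whatever the condition number and the noise level. It does not involve $\omega$. For $\sigma=0$ recovery is exact; see Remark~\ref{rem:zero}.

\paragraph{Comparison under uniform sampling.}
When $\omega=1$, condition \eqref{eq:sample} is weaker than the first half of \eqref{eq:YM}, and the second half is not needed. The bounds \eqref{eq:fro} and \eqref{eq:op} improve on \cite{YM22} by a factor of order at least $\kappa$. Under \eqref{eq:YM}, the bound \eqref{eq:inf2} is $O(\ts\sqrt{\mu r(\mu r+\log n)}/n)$. This implies the entrywise bound of \cite{YM22}, since $\|\Ls\|_\infty\ge\sigma_{\min}\sqrt{\mu r}/n$ for the smallest admissible $\mu$.

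\paragraph{Sample size.}
Even noiseless recovery needs $np\gtrsim\mu r\log n$ in the sparse regime \cite{CT10,Har26}. Thus \eqref{eq:sample} has the optimal order when $\omega=O(1)$ and $\mu r=O(\log n)$. In particular it is optimal for bounded $\mu r$, where $\omega=O(1)$ for every design. For larger ranks we do not reach this lower bound.

\paragraph{Tuning-free property.}
If the noise variances are equal, then $\lambda^\star\le2\sqrt{K/n}$. The value $32/\sqrt n$ suggested in \cite{YM22} therefore works for each fixed $K<256$. Knowledge of $K$ can be avoided too. Let $\hat d$ be the largest number of observations in a row or column. By Chernoff's inequality, $\lambda=3\sqrt{\hat d/|\Omega|}$ satisfies \eqref{eq:window} with $\delta=1/4$ and probability $1-O(n^{-3})$. This choice is allowed because the theorem is uniform in $\lambda$.

\paragraph{The threshold and the exact error.}
For uniform sampling and equal variances, $\lambda^\star=2/\sqrt n$. The next result shows that the constant $2$ cannot be lowered.

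\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{as:p}--\ref{as:L} hold with $p_{ij}=p$ and $\EE E_{ij}^2=\sigma^2$. Take $\lambda=C_\lambda/\sqrt n$ with $C_\lambda>0$ fixed. Let $n\to\infty$ with $np/(\mu r(\mu r+\log n))\to\infty$.

(i) Suppose $C_\lambda>2$. Write the nonzero singular values of $\Ls$ as $s_k\sigma\sqrt{n/p}$. Put $x_k=(s_k+s_k^{-1}-C_\lambda)_+$ if $s_k>1$, and $x_k=0$ otherwise. Then
\begin{align*}
\frac{\|\Lc-\Ls\|_\F^2}{\sigma^2n/p}&=\sum_{k=1}^r\Big[(s_k-x_k)^2+\frac{2x_k}{s_k}\Big]+o_{\PP}(r),\\
\frac{\|\Lc-\Ls\|}{\sigma\sqrt{n/p}}&=\max_{k\le r}\frac{s_k-x_k+\sqrt{(s_k-x_k)^2+4x_k/s_k}}2+o_{\PP}(1).
\end{align*}

(ii) Suppose $C_\lambda<2$. There is $c'>0$, depending only on $C_\lambda$, such that with probability tending to one every solution satisfies
\[
\|\PO(\Lc-\Ls)\|_\F\ge c'\sigma n\sqrt p,\qquad\|\Lc-\Ls\|_\infty\ge c'\sigma .
\]
\end{theorem}

The rank and the $s_k$ may vary with $n$. Since $0\le s_k-x_k\le C_\lambda$, the worst-case squared Frobenius error in (i) is asymptotically $(C_\lambda^2+2)\sigma^2nr/p$, approached by strong signals. Below the threshold the estimator fits a constant fraction of the noise, so the in-sample bound in \eqref{eq:fro} fails. The full Frobenius bound then fails as well if $p\gg\sqrt{r/n}$, and \eqref{eq:inf} fails if $np\gg\log^2n$.

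\paragraph{The price of non-uniformity.}
The factor $\omega$ cannot be dropped from \eqref{eq:op}, even when the probabilities take only two values.

\begin{theorem}\label{thm:omega}
Let $r\ge C$ be a power of two dividing $n$, let $p\le1/2$, and let $K\ge2$. There are $p_{ij}\in\{p,2p\}$ and $U^\star,V^\star$ with $\mu=1$ such that the following holds. Under the assumptions of Theorem~\ref{thm:main}, if $\lambda$ satisfies \eqref{eq:window} and $\Ls=aU^\star V^{\star\top}$ with $a\ge C\ts$, then $\|\Lc-\Ls\|\ge c\sqrt r\,\ts$ with probability $1-O(n^{-3})$.
\end{theorem}

Theorems~\ref{thm:sharp} and \ref{thm:omega} are proved in Appendices~\ref{app:sharp} and \ref{app:omega}.

\section{Outline of the proof}

The proof of Theorem~\ref{thm:main} has two steps. We first control all solutions $L_\tau$ of
\begin{equation}\label{eq:ls}
\min_L\quad\frac1{2p}\|\PO(L-M)\|_\F^2+\tau\|L\|_*
\end{equation}
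over a range of $\tau$. We then show that $\Lc$ is one of them, with $\tau$ close to $\ts$.

Put $N=2n$, $\gamma=\delta/20$, $\tau_0=2(1-\gamma)(1+\delta)\sqrt v/p$, and
\[
\eps^2=\frac{\omega^4\mu r(\mu r+\log n)}{np},\qquad \alpha^2=\frac{\omega^2\mu r}n,\qquad\beta_k^2=\alpha^2+\frac{\log(eN/k)}n\quad(1\le k\le N).
\]
By \eqref{eq:sample} we may take $\eps$ as small as we wish, and hence $n$ large. We will use
\begin{equation}\label{eq:small}
\alpha^2\ge\frac1n,\qquad\beta_1\le C\alpha\sqrt{\log n}\le\frac{C\eps\sqrt p}\omega,\qquad\sqrt{n/p}\,\alpha\beta_1\le C\eps .
\end{equation}
The following concentration bounds are proved in Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:noise}
With probability $1-O(n^{-3})$,
\[
\|\PO(E)\|\le2(1+\gamma)\sqrt v,\qquad\Big|\frac{\|\PO(E)\|_\F}{\sigma\sqrt m}-1\Big|\le C\eps,\qquad\|\mathbf 1_\Omega-[p_{ij}]\|\le C\sqrt{np}.
\]
\end{lemma}

\paragraph{Step 1: The least-squares path.}
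We call $\cD(L)=\left(\begin{smallmatrix}0&L\\L^\top&0\end{smallmatrix}\right)$ the dilation of $L$. For $\tau\ge\tau_0$ define
\begin{equation}\label{eq:normal}
A=\frac{\cD(\Ls)}\tau,\qquad W=\frac{\cD(\PO(E))}{p\tau},\qquad\bw=\frac{\cD([p_{ij}])}p,\qquad H=\frac{\cD(\mathbf 1_\Omega)}p-\bw .
\end{equation}
On the off-diagonal blocks $1\le\bw_{ij}\le\min\{K,1/p\}$. Also $|H_{ij}|\le1/p$ and $\EE H_{ij}^2\le K/p$. Since $v\ge\sigma^2np$, we have $\tau_0\ge\sigma\sqrt{n/p}$. On the event of Lemma~\ref{lem:noise},
\begin{equation}\label{eq:WH}
\|W\|\le\frac{1+\gamma}{(1-\gamma)(1+20\gamma)}\le1-4\gamma,\qquad\|H\|\le C\sqrt{n/p}.
\end{equation}
Let $P$ be the orthogonal projector onto the range of $A$, and let $P^\perp=I-P$. Then $\|Pe_i\|\le\alpha/\omega$. For a dilation $X$, put $\Delta=X-A$ and let $\hat P$ project onto the range of $X$. As $\Delta P^\perp=XP^\perp$,
\begin{equation}\label{eq:factor}
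\Delta=\hat P\Delta P^\perp+\Delta P .
\end{equation}

\begin{lemma}\label{lem:path}
With probability $1-O(n^{-3})$, for all $\tau\in[\tau_0,n\tau_0]$ and all solutions $L_\tau$ of \eqref{eq:ls}, the matrix $\Delta=\cD(L_\tau-\Ls)/\tau$ satisfies
\begin{gather*}
\|\Delta\|_\F\le4\sqrt r,\qquad\|\Delta\|_{\bw+H}\le4\sqrt r,\qquad\|\Delta\|\le4\omega,\\
\|\Delta\|_{2,\infty}\le C\beta_1,\qquad\|\Delta\|_\infty\le C\beta_1^2,\qquad\|H\circ\Delta\|\le C\sqrt\eps .
\end{gather*}
\end{lemma}

\paragraph{Step 2: Locating the square-root solution.}
The residual norm is nearly constant along the relevant part of the path, and this determines $\tau$.

\begin{lemma}\label{lem:locate}
On the events of Lemmas~\ref{lem:noise} and \ref{lem:path}, for each $\lambda$ in \eqref{eq:window}, every solution of \eqref{eq:sqrt} solves \eqref{eq:ls} for some $\tau\in[\tau_0,n\tau_0]$ with $|\tau/\ts-1|\le C(\eps+\lambda\sqrt{r/p})\le\gamma/2$.
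\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Dilation preserves the spectral and entrywise norms and multiplies Frobenius norms by $\sqrt2$. So Lemmas~\ref{lem:path} and \ref{lem:locate} give \eqref{eq:main}.

Under uniform sampling, $\bw\circ\Delta=\Delta$. The optimality condition for $X=\cD(\Lc)/\tau$ then reads
\begin{equation}\label{eq:svt}
X=f_1(A+W-H\circ\Delta).
\end{equation}
Since $\|W-H\circ\Delta\|\le1$, Weyl's inequality gives $\operatorname{rank}X\le2r$, and also $\|\Delta\|\le2$. If $\sigma_{\min}<4\tau$, then \eqref{eq:inf2} follows from \eqref{eq:inf}. Otherwise the pseudoinverse satisfies $\|X^\dagger\|\le2\tau/\sigma_{\min}$. The identity $\hat P=\hat PP+X^\dagger\Delta P^\perp$ gives $\|\hat Pe_i\|\le\alpha+C\beta_1\tau/\sigma_{\min}$. By \eqref{eq:factor}, $\|\Delta\|_\infty\le C\beta_1(\alpha+\beta_1\tau/\sigma_{\min})$, which implies \eqref{eq:inf2}.\qed

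\subsection{Proof of Lemma~\ref{lem:path}}

\paragraph{Interpolated and leave-out problems.}
We switch on the randomness gradually. For $\cI\subset\{1,\dots,N\}$, let $Y^\cI$ be $Y$ with the rows and columns in $\cI$ set to zero. For $t\in[0,1]$, \emph{problem $(t,\cI)$} is to minimize, over dilations $X$,
\[
\tfrac12\|X-A\|_w^2-t\ip{W^\cI}X+\|X\|_*,\qquad w=\bw+tH^\cI .
\]
Here $0\le w_{ij}\le1/p$. Problem $(1,\emptyset)$ is a rescaling of \eqref{eq:ls}. For $t<1$ the objective is strongly convex. Its unique minimizer is independent of the data in the rows and columns $\cI$. To a solution $X$ we attach
\[
Z=t(W^\cI-H^\cI\circ\Delta),\qquad G=-\bw\circ\Delta,\qquad R=Z+G .
\]
Optimality says that $R\in\partial\|X\|_*$. Hence $\|R\|\le1$, $RX=|X|$ and $RX_+=X_+$.

\paragraph{The soft projector.}
When $\|Z\|\le1-\gamma$, define
\[
\Lambda=I-Z+G_-\succeq\gamma I,\qquad\Gamma=\Lambda^{-1}G_+,\qquad B=[\Gamma,\Delta],\qquad b_i=\|B_i\| .
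\]
Then $I-R=\Lambda(I-\Gamma)$, so $\Gamma X_+=X_+$. Unlike $\hat P$, the matrix $\Gamma$ changes little when a small eigenvalue of $X$ appears or disappears. The next two lemmas are deterministic and are proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:struct}
Let $X$ solve problem $(t,\cI)$, with $\|Z\|\le1-\gamma$.
\begin{enumerate}
\item[(a)] We have $\|\Delta\|_\F\le4\sqrt r$, $\|\Delta\|\le4\omega$, $\|\Delta\|_*\le Cr$, $\|\Gamma\|_\F\le C\sqrt r$ and $\|\Gamma\|\le C$. If $\|W\|\le1$, then also $\|\Delta\|_w\le4\sqrt r$.
\item[(b)] For every diagonal matrix $S$, $\|S\hat P\|\le2\|S\Gamma\|$.
\item[(c)] For every $i$, $\|(Z\Gamma)_i\|\le Cb_i$. If $Z_i=0$, then $b_i\le C\alpha$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
There is $c_0>0$ with the following property. Let $X$ be as in Lemma~\ref{lem:struct}. Let $X'$, $\Xi$ and $w'$ be dilations with $0\le w'_{ij}\le1/p$, and put $D=X'-X$. Suppose that
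\[
R+\Xi-w'\circ D\in\partial\|X'\|_*,\qquad\|Z+\Xi\|\le1-2\gamma,\qquad\eta:=\|\Xi\Gamma\|_\F\le c_0\sqrt p,
\]
and that
\begin{equation}\label{eq:rsc}
\|Y\|_{\bw}\le2\|Y\|_{w'}+c_0\|a\|_\F\quad\text{whenever }Y=\Gamma a^\top+a\Gamma^\top,\ a\in\mathbb R^{N\times N}.
\end{equation}
Then $\|D\|_\F+\|D\|_{w'}\le C\eta$.

The subgradient hypothesis holds if $X'$ solves problem $(t',\cI')$, $w'=\bw+t'H^{\cI'}$ and $\Xi=t'(W^{\cI'}-H^{\cI'}\circ\Delta)-Z$. In that case the quantities attached to $X'$ also satisfy
\[
\|Z'-Z-\Xi\|_\F\le C\eta/\sqrt p,\qquad\|Z'\|\le1-\gamma,\qquad\|B'-B\|_\F\le C\big(1+\max_i[\Gamma]_i\big)\eta .
\]
\end{lemma}

Here, for a matrix or vector $F$ with $N$ rows, $[F]_i=\|\diag(\bw_i+|H_i|)^{1/2}F\|$. Since $|H_{ij}|\le H_{ij}+2\bw_{ij}$,
\begin{equation}\label{eq:bracket}
[F]_i^2\le3K\|F\|^2+\|F^\top\diag(H_i)F\|,\qquad[F]_i\le\sqrt{2/p}\,\|F\|_\F .
\end{equation}

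\paragraph{Properties along the interpolation.}
Let $b_{(1)}\ge\dots\ge b_{(N)}$ be the ordered entries of $b$. Assume \eqref{eq:WH} and $\zeta\le\gamma$. We call the solution of problem $(t,\emptyset)$ \emph{$(C_0,\zeta)$-good} if, for all $i$ and $k$,
\begin{subequations}\label{eq:good}
\begin{gather}
\|H\circ\Delta\|\le\zeta,\label{eq:G1}\\
b_{(k)}\le C_0\beta_k,\label{eq:G2}\\
\|B^\top\diag(H_i)B\|\le\zeta,\qquad|b^\top\diag(H_i)b|\le\zeta r,\label{eq:G3}\\
\|\diag(b+\alpha)\,H\,\diag(b+\alpha)\|\le\zeta.\label{eq:G4}
\end{gather}
\end{subequations}
The first condition gives $\|Z\|\le1-3\gamma$, so $B$ is defined. Appendix~\ref{app:ind} proves the next two lemmas.

\begin{lemma}\label{lem:reg}
Suppose that the solution is $(C_0,\zeta)$-good and $\|F-\Gamma\|_\F\le\zeta\sqrt p$. Then $\max_i[F]_i\le C$, and $|\ip{H\circ Y}Y|\le C\zeta\|a\|_\F^2$ for all $Y=Fa^\top+aF^\top$. The constants do not depend on $C_0$.
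\end{lemma}

\begin{lemma}\label{lem:ind}
Fix $\tau\ge\tau_0$. Outside an event of probability $O(n^{-20})$, the bounds \eqref{eq:WH} imply that the solution of problem $(t,\emptyset)$ is $(C,C\sqrt\eps)$-good for every $t\in\{0,n^{-10},2n^{-10},\dots,1-n^{-10}\}$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:path}.}
Apply Lemma~\ref{lem:ind} on a geometric grid in $[\tau_0,n\tau_0]$ that starts at $\tau_0$ and has ratio $1+n^{-10}$. It has at most $n^{11}$ points. Given $\tau$, let $\tau_1$ be the largest grid point not exceeding it, and put $s=\tau_1/\tau$. Normalize by $\tau_1$, and let $X$ solve problem $(t,\emptyset)$ with $t=1-n^{-10}$.

By Lemma~\ref{lem:struct}, the $i$-th rows of $\hat P$, $P^\perp\Delta$, $\Delta$ and $P$ have norm at most $C(b_i+\alpha)$. Thus \eqref{eq:factor} and goodness give the last three bounds of the lemma for $X$.

Now apply Lemma~\ref{lem:stab} with
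\[
X'=\cD(L_\tau)/\tau_1,\qquad w'=s(\bw+H),\qquad\Xi=(s-t)(W-H\circ\Delta)+(s-1)G .
\]
Here $\|\Xi\|\le Cn^{-10}$, and \eqref{eq:rsc} follows from Lemma~\ref{lem:reg}. We get $\|X'-X\|_\F\le Cn^{-9}$. Since $1/p\le n$, the last three bounds pass to $L_\tau$. Lemma~\ref{lem:struct}(a) then applies to problem $(1,\emptyset)$ at $\tau$ and gives the first three.\qed

\subsection{Proof of Lemma~\ref{lem:locate}}

Put $\theta(L)=\|\PO(L-M)\|_\F$, $\theta^\star=\sigma\sqrt m$ and $\tau_\pm=(1\pm\gamma)\ts\in[\tau_0,n\tau_0]$. By Lemmas~\ref{lem:noise} and \ref{lem:path}, the numbers $\theta_\pm=\theta(L_{\tau_\pm})$ satisfy
\[
|\theta_\pm/\theta^\star-1|\le C\eps+3\sqrt{pr}\,\tau_\pm/\theta^\star\le\rho:=C(\eps+\lambda\sqrt{r/p}).
\]
We have $\rho\le\gamma/2$ if $\eps$ and the constant $c$ in \eqref{eq:window} are small.

The function $h(x)=\min\{\|L\|_*:\theta(L)\le x\}$ is convex on $[0,\infty)$, and $\theta_\pm$ minimizes $x^2/(2p\tau_\pm)+h(x)$. Hence
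\[
1-\frac{\lambda\theta_\pm}{p\tau_\pm}=1-\frac{\theta_\pm}{(1\pm\gamma)\theta^\star}
\]
is a subgradient of $x+\lambda h(x)$ at $\theta_\pm$. It is negative for $\theta_-$ and positive for $\theta_+$. Since $\theta(\Lc)$ minimizes $x+\lambda h(x)$, we obtain $0<\theta_-\le\theta(\Lc)\le\theta_+$. So $\theta$ is differentiable at $\Lc$, and the optimality condition of \eqref{eq:sqrt} is that of \eqref{eq:ls} with $\tau=\lambda\theta(\Lc)/p=\ts\theta(\Lc)/\theta^\star$.\qed

\begin{remark}[No noise]\label{rem:zero}
Suppose $E=0$ and $0<3\lambda\sqrt{r/p}<1$. The proof of Lemma~\ref{lem:path} applies to each fixed $\tau>0$. With probability $1-O(n^{-3})$, its conclusion therefore holds for infinitely many $\tau\in\{1,1/2,1/3,\dots\}$. A limit point of $\PO(\Ls-L_\tau)/(p\tau)$ is a subgradient at $\Ls$ that is supported on $\Omega$ and has Frobenius norm at most $3\sqrt{r/p}$. It follows that every solution of \eqref{eq:sqrt} interpolates the data, and so is an interpolant of least nuclear norm. That interpolant is $\Ls$ with probability $1-O(n^{-3})$ once $\Omega$ contains a uniform Bernoulli sample with $np\ge C\mu r\log n$ \cite{Har26,Yan26}.
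\end{remark}

\section{Prior art}

\paragraph{Matrix completion.}
Without noise, nuclear norm minimization succeeds from the optimal $O(\mu rn\log n)$ uniform samples \cite{Har26,Yan26}, improving \cite{DC20}. With noise, the closest work is that of Yang and Ma \cite{YM22} and the analysis of \eqref{eq:ls} by Chen, Chi, Fan, Ma and Yan \cite{CCFMY20} on which it builds. Both assume uniform sampling and \eqref{eq:YM}.

\paragraph{Non-uniform sampling.}
Negahban and Wainwright \cite{NW12} treat product designs with a weighted nuclear norm. Klopp \cite{Klo14} treats unknown designs, with a constrained square-root estimator among others, and Liu and Weng \cite{LW24} remove a logarithm from her rate. These two papers need upper bounds only on the marginals of the design, so their sampling model is broader than ours. Other approaches reweight the data \cite{WWMC21,KLLST24}, model the missingness \cite{CNXZ26}, or obtain entrywise bounds by selecting submatrices \cite{XYC24} or refining a first estimate \cite{CL24}. We know of no earlier entrywise bound for \eqref{eq:sqrt} itself under general unequal probabilities.

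\paragraph{Exact asymptotics.}
The fixed-point form \eqref{eq:svt} underlies Soft-Impute \cite{MHT10}. The formulas in Theorem~\ref{thm:sharp}(i) are those of soft thresholding in a fully observed spiked model \cite{BGN12,GD14}. Related formulas for a regularized spectral estimator with missing data appear in \cite{KM10}. Our contribution is to establish them for the solution of \eqref{eq:sqrt}, with growing rank, sparse sampling and unbounded singular values.

\paragraph{Leave-one-out analysis.}
We borrow the leave-one-out principle from \cite{EK18,AFWZ20,DC20,CCFMY20}. As in \cite{EK18}, we apply it to a convex minimizer. Lemma~\ref{lem:stab} follows the pattern of approximate dual certificates \cite{Gro11}, with $\Gamma$ in place of the tangent space. Leaving out up to $O(\log n)$ rows at a time gives the profile \eqref{eq:G2}, which is what allows a single logarithm in \eqref{eq:sample}.

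\section{Discussions}

The square-root estimator adapts to an unknown design as well as to an unknown noise level. Three questions are left open.
\begin{itemize}
\item \emph{Large rank.} We have not replaced \eqref{eq:sample} by $np\gtrsim\mu r\log n$. The term $\mu^2r^2$ enters only through \eqref{eq:G1} and \eqref{eq:G4}. We do not know whether the powers of $\omega$ in \eqref{eq:sample} and \eqref{eq:inf} are needed.
\item \emph{Unbounded ratios.} It would be useful to replace the condition $p_{ij}\le Kp$ by a bound on row and column sums.
\item \emph{The critical value.} Theorem~\ref{thm:sharp} does not cover $C_\lambda=2$, a value used in some of the experiments of \cite{YM22}.
\end{itemize}

\appendix

\section{Proofs of Lemmas~\ref{lem:struct} and \ref{lem:stab}}\label{app:det}

Let $J=\diag(I_n,-I_n)$. A dilation $X$ satisfies $JXJ=-X$. Hence $X_-=JX_+J$, the off-diagonal block part of $X_+$ is $X/2$, and $\tr X_+=\|X\|_*/2$. For symmetric matrices we also use $\|Y_\pm-Y'_\pm\|_\F\le\|Y-Y'\|_\F$ and $\|(Y_\pm)_i\|\le\|Y_i\|$. The first holds because $Y_+$ is a projection onto a convex cone, and the second because $Y^2=Y_+^2+Y_-^2$.

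\subsection{Proof of Lemma~\ref{lem:struct}}

(a) Put $\Delta^\perp=P^\perp\Delta P^\perp$. Since $\|X\|_*\ge\|PXP\|_*+\|\Delta^\perp\|_*$,
\[
\ip R\Delta\ge\|X\|_*-\|A\|_*\ge\|\Delta^\perp\|_*-\sqrt{2r}\|\Delta\|_\F .
\]
The matrix $\Delta-\Delta^\perp$ has rank at most $4r$. So for every $Y$ with $\|Y\|\le1$,
\[
\ip{Y-R}\Delta+(1-\|Y\|)\|\Delta^\perp\|_*\le4\sqrt r\|\Delta\|_\F .
\]
For $Y=Z$ the first term is $\|\Delta\|_{\bw}^2\ge\|\Delta\|_\F^2$. This gives $\|\Delta\|_\F\le4\sqrt r$ and $\|\Delta\|_*\le Cr$. For $Y=tW^\cI$ the first term is $\|\Delta\|_w^2$, which is therefore at most $16r$. Next, $\|G\|=\|R-Z\|\le2$ and $\Delta=-\cD([p/p_{ij}])\circ G$. Together with $\|\Delta\|\le4\sqrt r$, this gives $\|\Delta\|\le4\omega$. The bounds on $\Gamma$ follow from $\|\Lambda^{-1}\|\le1/\gamma$, $\|G\|\le2$ and $\|G\|_\F\le K\|\Delta\|_\F$.

(b) Let $\hat P_+$ project onto the range of $X_+$. Then $\hat P_+=\Gamma\hat P_+$ and $\hat P=\hat P_++J\hat P_+J$. The claim follows because $J$ commutes with $S$.

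(c) The identity $\Gamma-Z\Gamma=G_+-G_-\Gamma$ gives $\|\Gamma_i-(Z\Gamma)_i\|\le C\|\Delta_i\|$, and hence the first claim. Suppose $Z_i=0$. Then $\|\Gamma_i\|\le C\|\Delta_i\|$ and $R_i=-\bw_i\circ\Delta_i$. In the decomposition
\[
R\Delta=R\Delta P+PR\Delta P^\perp+P^\perp|X|P^\perp
\]
the last term is positive semidefinite. Using $\|\Delta Pe_i\|\le4\alpha$ and $\|Pe_i\|\le\alpha$, we find
\[
\|\Delta_i\|^2\le-e_i^\top R\Delta e_i\le4K\alpha\|\Delta_i\|+\alpha(\|\Delta_i\|+4\alpha).
\]
Thus $\|\Delta_i\|\le C\alpha$.\qed

\subsection{Proof of Lemma~\ref{lem:stab}}

\paragraph{Step 1: an energy inequality.}
Let $R'=R+\Xi-w'\circ D$. From $\ip{R'}D\ge\|X'\|_*-\|X\|_*$ and $\ip RX=\|X\|_*$ we get $\ip{R'-R}D\ge\|X'\|_*-\ip R{X'}$. Equivalently,
\begin{equation}\label{eq:energy}
\|D\|_{w'}^2+2\ip{I-R}{X'_+}\le\ip\Xi D .
\end{equation}
Put $\tilde D=2(X'_+-X_+)$. Its off-diagonal block part is $D$, and $\|\tilde D\|_\F\le2\|D\|_\F$. Let $T=I-\Gamma=\Lambda^{-1}(I-R)$. Since $TX_+=0$, the matrix $Q=T\tilde DT^\top=2TX'_+T^\top$ is positive semidefinite. Moreover,
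\[
\tilde D=Q+Y,\qquad Y=\Gamma a^\top+a\Gamma^\top,\qquad a=\tilde D-\tfrac12\Gamma\tilde D,\qquad\|a\|_\F\le C\|D\|_\F .
\]
Because $0\preceq I-R=\Lambda-G_+\preceq\Lambda$,
\[
I-R\succeq(I-R)\Lambda^{-1}(I-R)=T^\top\Lambda T\succeq T^\top(I-Z)T .
\]
Hence $2\ip{I-R}{X'_+}\ge\ip{I-Z}Q$. Also $\ip\Xi D=\ip\Xi{\tilde D}=\ip\Xi Q+2\ip{\Xi\Gamma}a$. Since $I-Z-\Xi\succeq\gamma I$, inequality \eqref{eq:energy} yields
\begin{equation}\label{eq:energy2}
\|D\|_{w'}^2+\gamma\tr Q\le C\eta\|D\|_\F .
\end{equation}

\paragraph{Step 2: bounding $D$.}
Both $\|Q\|_{\bw}$ and $\|Q\|_{w'}$ are at most $p^{-1/2}\tr Q$. By \eqref{eq:rsc}, \eqref{eq:energy2} and $\eta\le c_0\sqrt p$,
\[
\|D\|_\F\le\|\tilde D\|_{\bw}\le2\|D\|_{w'}+c_0\|a\|_\F+3p^{-1/2}\tr Q\le2\|D\|_{w'}+Cc_0\|D\|_\F .
\]
For small $c_0$ this gives $\|D\|_\F\le4\|D\|_{w'}$. Then \eqref{eq:energy2} proves the first claim.

\paragraph{Step 3: bounding $B'-B$.}
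Let $H'=w'-\bw$. Then $Z'=Z+\Xi-H'\circ D$, and $|H'_{ij}|\le\min\{|H_{ij}|,w'_{ij}+\bw_{ij}\}$. So $\sum_{i,j}|H'_{ij}|D_{ij}^2\le C\eta^2$ and $\|H'\circ D\|_\F\le C\eta/\sqrt p\le\gamma$. Cauchy--Schwarz in each row gives $\|(H'\circ D)\Gamma\|_\F\le C\eta\max_i[\Gamma]_i$. Finally,
\[
\Lambda'(\Gamma'-\Gamma)=(G'_+-G_+)-(G'_--G_-)\Gamma+(Z'-Z)\Gamma,
\]
where $\Lambda'\succeq\gamma I$ and $\|G'-G\|_\F\le K\|D\|_\F$. The last claim follows.\qed

\section{Proofs of Lemmas~\ref{lem:reg} and \ref{lem:ind}}\label{app:ind}

For any matrix $S$ and any vectors $x_i,y_j$ in a Euclidean space,
\begin{equation}\label{eq:tensor}
\Big|\sum_{i,j}S_{ij}\ip{x_i}{y_j}\Big|\le\|S\|\Big(\sum_i\|x_i\|^2\Big)^{1/2}\Big(\sum_j\|y_j\|^2\Big)^{1/2}.
\end{equation}
In particular, $\|H\circ(F\tilde F^\top)\|\le\|\diag(u)H\diag(u)\|$ if $\|F_i\|,\|\tilde F_i\|\le u_i$ for all $i$.

\subsection{Proof of Lemma~\ref{lem:reg}}

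The bound on $[F]_i$ follows from \eqref{eq:bracket} and \eqref{eq:G3}. For $Y_0=\Gamma a^\top+a\Gamma^\top$,
\[
\ip{H\circ Y_0}{Y_0}=2\sum_ia_i^\top\Gamma^\top\diag(H_i)\Gamma a_i+2\sum_{i,j}H_{ij}\ip{\Gamma_i\otimes a_i}{a_j\otimes\Gamma_j}.
\]
By \eqref{eq:G3}, \eqref{eq:G4} and \eqref{eq:tensor}, its modulus is at most $4\zeta\|a\|_\F^2$. With the weights $u_{ij}=|H_{ij}|$, we have $\|Y_0\|_u\le2\max_i[\Gamma]_i\|a\|_\F$ and $\|Y-Y_0\|_u\le2\zeta\|a\|_\F$. Expanding the quadratic form around $Y_0$ proves the claim.\qed

\subsection{Two concentration events}

Call $\cI$ \emph{one-sided} if it lies in $\{1,\dots,n\}$ or in $\{n+1,\dots,N\}$. In the rest of this appendix, primes refer to the solution of problem $(t,\cI)$ and unprimed symbols to that of problem $(t,\emptyset)$. A statement about $B'$ is vacuous when $\|Z'\|>1-\gamma$.

\paragraph{The noise event.}
If $\xi$ has independent centered coordinates of sub-Gaussian norm at most one, then for any fixed matrix $S$, $\|S\xi\|^2\le C(\|S\|_\F^2+x\|S\|^2)$ with probability at least $1-e^{-x}$ \cite{HKZ12}. Let $\cI$ be one-sided. Condition on $\Omega$ and on the noise outside $\cI$. Then $\Gamma'$ is fixed. The $W_{ij}$ with $i\in\cI$ are independent and centered, with squared sub-Gaussian norms at most $K^2(\bw+H)_{ij}/n$, because $\tau\ge\sigma\sqrt{n/p}$. So with probability at least $1-n^{-40}$,
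\begin{equation}\label{eq:typical}
\sum_{i\in\cI}\|\Gamma'^\top W_i\|^2\le\frac Cn\Big(\sum_{i\in\cI}[b']_i^2+\log n\,\max_{i\in\cI}[\Gamma']_i^2\Big).
\end{equation}
By Markov's inequality and a union bound, the following holds with probability $1-O(n^{-20})$. For every grid value $t$ and every $1\le\ell\le\log(eN)$, fewer than $(eN)^{-3}\binom N\ell$ one-sided sets of size $\ell$ violate \eqref{eq:typical}.

\paragraph{The sampling event.}
Let $F$ be a fixed matrix with $N$ rows and at most $2N$ columns. Suppose that its row norms $u_j$ satisfy $u_{(k)}\le C_2\beta_k$. We claim that for each $i$, with probability at least $1-n^{-40}$,
\begin{equation}\label{eq:bern}
\|F^\top\diag(H_i)F\|\le C(1+\|F\|)\,\eps/\omega .
\end{equation}
The constants here may depend on $C_2$. The summands $H_{ij}F_jF_j^\top$ are independent and have rank at most one, and
\[
\log\EE e^{\vartheta H_{ij}F_jF_j^\top}\preceq\frac{K\vartheta^2}{2p}\,u_j^2e^{|\vartheta|u_j^2/p}F_jF_j^\top .
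\]
Take $|\vartheta|\le cp/\alpha^2$, and consider $\sum_ju_j^2e^{|\vartheta|u_j^2/p}F_jF_j^\top$. The terms with $u_j^2\le2C_2^2\alpha^2$ have total norm at most $C\alpha^2\|F\|^2$. The others satisfy $u_{(k)}^2\le2C_2^2\log(eN/k)/n$. As $n\alpha^2\ge1$, for small $c$ their total norm is at most
\[
\frac C{n^2}\sum_{k\le N}\log^2(eN/k)\,(eN/k)^{1/2}\le\frac Cn\le C\alpha^2 .
\]
For independent symmetric $d\times d$ matrices $Y_j$ and $\vartheta>0$, the matrix Laplace bound \cite{Tro12} gives
\[
\PP\Big(\lambda_{\max}\Big(\sum_jY_j\Big)\ge x\Big)\le d\exp\Big(-\vartheta x+\lambda_{\max}\Big(\sum_j\log\EE e^{\vartheta Y_j}\Big)\Big).
\]
Apply it to both signs with $\vartheta=\sqrt{p\log n}/(\alpha(1+\|F\|))$, which is admissible by \eqref{eq:small}. This bounds the norm by $C(1+\|F\|)\alpha\sqrt{\log n/p}$ and proves \eqref{eq:bern}.

For $\cI=\{i\}$, the matrix $B'$ is independent of $H_i$. Put $g'=(b'-\alpha/\sqrt\eps)_+$, coordinatewise. With probability $1-O(n^{-20})$, for all $i$ and all grid values $t$, the bound \eqref{eq:bern} holds for $F\in\{B',b',g'\}$ whenever $b'_{(k)}\le C_2\beta_k$ for all $k$. The constant $C_2$ is fixed in Step 4 below.

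\subsection{Proof of Lemma~\ref{lem:ind}}

Work on the two events above, and assume \eqref{eq:WH}. Fix a constant $\zeta\le\gamma$ so small that $C\zeta\le c_0^2$ in Lemma~\ref{lem:reg}. We show that a $(C_0,\zeta)$-good solution at a grid value $t$ is in fact $(C_1,C\sqrt\eps)$-good. The constants $C_1$ and $C$ will not depend on $C_0$, provided $\eps$ is small in terms of $C_0$. We may therefore take $C_0=2C_1$.

In Steps 1 and 2, $\cI$ is a one-sided set with
\begin{equation}\label{eq:Ismall}
|\cI|\le\log(eN),\qquad\|b_\cI\|^2:=\sum_{i\in\cI}b_i^2\le CC_0^2\alpha^2\log n .
\end{equation}
By \eqref{eq:small}, $\|b_\cI\|/\sqrt p\le CC_0\eps$ is as small as we wish.

\paragraph{Step 1: removing the rows in $\cI$.}
Apply Lemma~\ref{lem:stab} from problem $(t,\emptyset)$ to problem $(t,\cI)$. Here $Z+\Xi=Z^\cI$ has norm at most $1-3\gamma$. Let $\Pi$ be the coordinate projector onto $\cI$. As $\cI$ is one-sided, $\Xi=-\Pi Z-Z\Pi$. Lemma~\ref{lem:struct}(c) gives $\eta\le C\|b_\cI\|$. Condition \eqref{eq:rsc} follows from $\ip{H^\cI\circ Y}Y=\ip{H\circ Y^\cI}{Y^\cI}$ and Lemma~\ref{lem:reg} with $F=(I-\Pi)\Gamma$. Therefore $\|Z'\|\le1-\gamma$ and
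\begin{equation}\label{eq:remove}
\|B'-B\|_\F\le C\|b_\cI\|\le\zeta\sqrt p,\qquad\|Z'-Z^\cI\|_\F\le CC_0\eps .
\end{equation}
By \eqref{eq:bracket}, \eqref{eq:G3} and Lemma~\ref{lem:struct}(a), it follows that for all $i$,
\begin{equation}\label{eq:inherit}
[\Gamma']_i\le C,\qquad[\Delta']_i\le C\omega,\qquad[b']_i^2\le Cr .
\end{equation}

\paragraph{Step 2: putting them back.}
Assume also that $\cI$ satisfies \eqref{eq:typical}. For $i\in\cI$ we have $Z'_i=0$, so $b'_i\le C\alpha$ by Lemma~\ref{lem:struct}(c). By \eqref{eq:factor}, Lemma~\ref{lem:struct}(b) and \eqref{eq:inherit},
\[
[\Delta'e_i]_i\le2[\Gamma']_i\|\Delta'P^\perp e_i\|+[\Delta']_i\|Pe_i\|\le C\alpha .
\]
Hence $\|H_i\circ\Delta'_i\|\le C\alpha/\sqrt p$ and $\|\Gamma'^\top(H_i\circ\Delta'_i)\|\le[\Gamma']_i[\Delta'e_i]_i\le C\alpha$.

Now apply Lemma~\ref{lem:stab} in the reverse direction, from $(t,\cI)$ to $(t,\emptyset)$. The perturbation is
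\[
\Xi'=t(W-W^\cI)-t(H-H^\cI)\circ\Delta'=\Pi\Xi'+\Xi'\Pi .
\]
We have
\[
Z'+\Xi'=tW-t(H\circ\Delta)^\cI+(Z'-Z^\cI)-t(H-H^\cI)\circ\Delta' .
\]
Its norm is at most $1-4\gamma+\zeta+CC_0\eps+C\alpha\sqrt{|\cI|/p}\le1-2\gamma$. In particular $\|\Xi'\|\le2$. By \eqref{eq:typical}, \eqref{eq:inherit} and $r/n\le\alpha^2$,
\begin{align*}
\|\Xi'\Gamma'\|_\F^2&\le C\sum_{i\in\cI}\Big(\|\Gamma'^\top W_i\|^2+\|\Gamma'^\top(H_i\circ\Delta'_i)\|^2+\|\Gamma'_i\|^2\Big)\\
&\le C\Big(|\cI|\alpha^2+\frac{\log n}n\Big)\le c_0^2p .
\end{align*}
Condition \eqref{eq:rsc} holds by \eqref{eq:remove} and Lemma~\ref{lem:reg} with $F=\Gamma'$. Thus $\|B-B'\|_\F\le C\|\Xi'\Gamma'\|_\F$. Combined with $b'_i\le C\alpha$, this gives
\begin{equation}\label{eq:improve}
\|b_\cI\|^2\le C\Big(|\cI|\alpha^2+\frac{\log n}n\Big),
\end{equation}
with $C$ independent of $C_0$.

\paragraph{Step 3: the profile \eqref{eq:G2}.}
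Fix $k$ and put $\ell=\lfloor\log(eN)/\log(eN/k)\rfloor\ge1$. Order the indices by decreasing $b_i$. At least $\lceil k/4\rceil$ of those with positions in $(k/2,k]$ lie on one side. We have $\ell\le\lceil k/4\rceil$, since $\ell\ge2$ forces $k\ge\sqrt{eN}$. The number of $\ell$-subsets of these indices, divided by $\binom N\ell$, is at least
\[
\Big(\frac k{4eN}\Big)^\ell\ge(eN)^{-3}.
\]
So one such set $\cI$ satisfies \eqref{eq:typical}. It satisfies \eqref{eq:Ismall} as well, because
\[
\|b_\cI\|^2\le C_0^2\ell\beta_{\lceil k/2\rceil}^2\le2C_0^2\ell\beta_k^2\le4C_0^2\alpha^2\log(eN).
\]
Now $\ell b_{(k)}^2\le\|b_\cI\|^2$ and $\log n\le2\ell\log(eN/k)$. Hence \eqref{eq:improve} gives $b_{(k)}\le C_1\beta_k$.

\paragraph{Step 4: the bounds \eqref{eq:G3}.}
Take $\cI=\{i\}$. By Steps 1 and 3, $\|B'-B\|_\F\le C\beta_1$. Since $\beta_1\le\sqrt k\beta_k$,
\[
b'_{(k)}\le b_{(\lceil k/2\rceil)}+\sqrt{2/k}\,\|b'-b\|\le C_2\beta_k
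\]
for a suitable constant $C_2$. So \eqref{eq:bern} holds for $F'\in\{B',b',g'\}$. Let $F$ be the corresponding member of $\{B,b,g\}$, where $g=(b-\alpha/\sqrt\eps)_+$. Then $\|F-F'\|_\F\le C\beta_1$, so $[F-F']_i\le C\eps/\omega$ by \eqref{eq:small}. Using \eqref{eq:bracket} for $[F']_i$, we get
\begin{equation}\label{eq:transfer}
\|F^\top\diag(H_i)F\|\le\|F'^\top\diag(H_i)F'\|+2[F']_i[F-F']_i+[F-F']_i^2\le C(1+\|F\|)\frac\eps\omega .
\end{equation}
As $\|B\|\le C\omega$ and $\|b\|\le C\sqrt r$, this proves \eqref{eq:G3} with $C\eps$ in place of $\zeta$.

\paragraph{Step 5: the bounds \eqref{eq:G4} and \eqref{eq:G1}.}
Step 3, $n\alpha^2\ge1$ and the inequality $(x-y)_+^2\le x^4/y^2$ give
\[
\|g\|^2\le\frac1n\sum_{k\le N}\Big(C_1\sqrt{\log(eN/k)}-\frac1{2\sqrt\eps}\Big)_+^2\le C\eps .
\]
By \eqref{eq:transfer} and \eqref{eq:bracket}, $\max_i\sum_j|H_{ij}|g_j^2\le C\eps$. Schur's test with the vector $g$, on its support, yields $\|\diag(g)H\diag(g)\|\le C\eps$. Write $b+\alpha=g+u$, where $0\le u_i\le2\alpha/\sqrt\eps$. By \eqref{eq:WH} and \eqref{eq:small},
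\[
\|\diag(b+\alpha)H\diag(b+\alpha)\|\le C\eps+C\sqrt{n/p}\,\frac\alpha{\sqrt\eps}\,\beta_1\le C\sqrt\eps .
\]
The $i$-th rows of $\hat P$, $P^\perp\Delta$, $\Delta$ and $P$ have norm at most $C(b_i+\alpha)$. So \eqref{eq:factor} and \eqref{eq:tensor} give $\|H\circ\Delta\|\le C\sqrt\eps$.

\paragraph{Step 6: induction on $t$.}
At $t=0$ we have $Z=0$, so $b_i\le C\alpha$ for all $i$ by Lemma~\ref{lem:struct}(c). We take $C_1$ at least this constant. All leave-out solutions equal $X$, so Steps 4 and 5 apply with $B'=B$. The solution is therefore $(C_1,C\sqrt\eps)$-good.

Suppose this holds at $t$. Apply Lemma~\ref{lem:stab} from $(t,\emptyset)$ to $(t+n^{-10},\emptyset)$, with $\Xi=n^{-10}(W-H\circ\Delta)$. Its hypotheses hold by \eqref{eq:WH}, \eqref{eq:G1} and Lemma~\ref{lem:reg}. It shows that $B$ moves by at most $Cn^{-9}$ in Frobenius norm. Since $1/p\le n$, each left side in \eqref{eq:good} moves by at most $Cn^{-7}$. The new solution is thus $(2C_1,\zeta)$-good, and Steps 1--5 make it $(C_1,C\sqrt\eps)$-good.\qed

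\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Let $Y$ be a symmetric $N\times N$ matrix with independent centered entries on and above the diagonal, and suppose $\max_i\sum_j\EE Y_{ij}^2\le s^2$. We use two known facts.
\begin{itemize}
\item If $|Y_{ij}|\le a$, then $\PP(\|Y\|\ge2(1+\eta)s+x)\le Ne^{-c_\eta x^2/a^2}$ for $\eta\in(0,1/2)$ and $x\ge0$ \cite[Section 4]{LvHY18}.
\item If the entries are Gaussian with variances at most $a^2$, then $(\EE\|Y\|^q)^{1/q}\le C(s+a\sqrt q)$ for $q\ge\log N$ \cite{BvH16}.
\end{itemize}
The first fact gives the third claim. The second claim is Bernstein's inequality for $\sum_{(i,j)\in\Omega}E_{ij}^2$. This sum has mean $\sigma^2m$ and deviates by at most $C\sigma^2(\sqrt{m\log n}+\log n)$ with the required probability.

For the first claim, split each entry of $\PO(E)$ according to whether $|E_{ij}|\le T\sigma$, and center both parts. By the first fact, the bounded part has norm at most $2(1+\gamma/3)\sqrt v+CT\sigma\sqrt{\log n}$ with probability $1-O(n^{-3})$.

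Before centering, the modulus of an entry of the other part exceeds $x$ with probability at most $Cp\,e^{-cT^2}e^{-cx^2/\sigma^2}$. For large $T$ it is therefore stochastically dominated by $C\sigma\chi_{ij}|z_{ij}|$, where the $z_{ij}$ are standard Gaussian, the $\chi_{ij}$ are Bernoulli with mean $Cpe^{-cT^2}$, and all are independent. Take $q=\lceil\log N\rceil$. The largest row or column sum of $[\chi_{ij}]$ has $L^q$ norm at most $C(npe^{-cT^2}+\log n)$. Symmetrization, the contraction principle and the second fact bound the $L^q$ norm of the spectral norm of this centered part by $C\sigma(npe^{-cT^2}+\log n)^{1/2}$. Markov's inequality gives a bound of the same form with probability $1-O(n^{-3})$.

Since $v\ge\sigma^2np$, the claim follows by taking first $T$ and then $np/\log n$ large.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

In this appendix we define $A$, $W$ and $X$ with $\sigma\sqrt{n/p}$ in place of $\tau$, so $X=\cD(\Lc)/(\sigma\sqrt{n/p})$. The entries of $W$ in the off-diagonal blocks have variance $1/n$. The symbol $o(1)$ denotes a quantity whose spectral norm tends to zero in probability. Lemma~\ref{lem:noise}, with $\gamma$ arbitrarily small, gives $\|W\|\le2+o(1)$.

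\paragraph{Step 1: moments of $W$.}
Put $d=np$, and let $m_k$ be the moments of the semicircle law on $[-2,2]$. For fixed $k$ and deterministic unit vectors $x,y$, we claim that
\begin{equation}\label{eq:iso}
\EE(x^\top W^ky-m_kx^\top y)^2\le C_k/d .
\end{equation}
Expand in walks, and use $\EE|W_{ij}|^q\le C_qn^{-1}d^{1-q/2}$ for $q\ge2$. Only shapes in which every edge is used at least twice contribute.

For the mean, a shape with $a$ vertices and $e\ge a-1$ edges contributes $O(n^{a-1-e}d^{e-k/2})$. Indeed, the endpoint weights $|x_iy_j|$ sum to at most $N^{a-1}$ over its labelings. The contribution is $O(d^{-1/2})$ unless the shape is a tree with every edge used exactly twice. There are $m_k$ such shapes. Each is a closed walk and contributes $x^\top y+O(1/n)$.

For the variance, only pairs of walks sharing an edge matter, and their union is connected. In summing the four endpoint weights over labelings, a vertex carrying no endpoint, one endpoint or several endpoints gives a factor at most $N$, $\sqrt N$ or $1$. The sum is thus at most $N^{a-1}$, and at most $N^{a-2}$ if no three endpoints coincide. A shape contributes $O(n^{a-1-e}d^{e-k})$, which is $O(1/d)$ unless it is a tree with every edge used exactly twice. In that case each walk crosses the shared edge once, so neither walk is closed. No three endpoints then coincide, and the contribution is $O(1/n)$. This proves \eqref{eq:iso}.

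\paragraph{Step 2: below the threshold.}
By \eqref{eq:iso} with $x=y=e_i$, the spectral distribution of $W$ converges in probability to the semicircle law. Put $S=\cD(\PO(M-\Lc))/(\sigma\sqrt{np})$ and $\rho=\|W-S\|_\F/\sqrt N$. Optimality in \eqref{eq:sqrt} gives $\|\PO(M-\Lc)\|\le\lambda\|\PO(M-\Lc)\|_\F$, trivially so if the residual vanishes. Hence
\[
\|S\|\le C_\lambda\|S\|_\F/\sqrt N\le C_\lambda(1+o(1)+\rho).
\]
Let $y=(C_\lambda+2)/2\in(C_\lambda,2)$. If $\|S\|>y$, then $\rho\ge y/C_\lambda-1-o(1)$. Otherwise the Hoffman--Wielandt inequality gives $\rho^2\ge N^{-1}\|f_y(W)\|_\F^2$, which has a positive limit. So $\rho$ is bounded below by a positive constant with probability tending to one. Finally $\|\PO(\Lc-\Ls)\|_\F=\rho\sigma n\sqrt p$, and $|\Omega|\le2n^2p$ with probability tending to one. This proves (ii).

\paragraph{Step 3: reduction to denoising.}
Now let $C_\lambda>2$ and $f=f_{C_\lambda}$. A H\"older-$1/2$ function $h$ on $\mathbb R$ satisfies $\|h(Y)-h(Y')\|\le C_h\|Y-Y'\|^{1/2}$ for all symmetric $Y,Y'$ of any size \cite{AP10}. This applies to $h(y)=y-f(y)$. Hence $Y-Y'=o(1)$ implies $f(Y)-f(Y')=o(1)$. Since $\eps\to0$, Lemmas~\ref{lem:path} and \ref{lem:locate} and equation \eqref{eq:svt} give
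\[
X=f(A+W)+o(1).
\]

\paragraph{Step 4: the outlying eigenvectors.}
Write $A=U\diag(s_1,\dots,s_{2r})U^\top$, where $U$ has orthonormal columns and $s_{r+k}=-s_k$. Summing \eqref{eq:iso} over pairs of columns and using $r^2/d\to0$ gives $U^\top W^kU=m_kI+o(1)$.

The orthonormal polynomials of the semicircle law satisfy $q_{-1}=0$, $q_0=1$ and $yq_j=q_{j+1}+q_{j-1}$. Apply block Gram--Schmidt to the matrices $q_j(W)U$. If $\ell\to\infty$ slowly enough, this gives blocks $U_0=U,U_1,\dots,U_{\ell+1}$ with jointly orthonormal columns and $\sum_j\|U_j-q_j(W)U\|=o(1)$.

Let $\bar s>1$ solve $\bar s+1/\bar s=C_\lambda$. Fix $\underline s\in(1,\bar s)$ and put $\cK=\{k:|s_k|\ge\underline s\}$. For $k\in\cK$, let
\[
\phi_k=a_k\sum_{j=0}^\ell s_k^{-j}U_je_k,\qquad a_k=\Big(\sum_{j=0}^\ell s_k^{-2j}\Big)^{-1/2}.
\]
Then $\Phi=[\phi_k]_{k\in\cK}$ has orthonormal columns. Put $\Theta=\diag(s_k+1/s_k)_{k\in\cK}$. The recurrence and the exact identity $A\phi_k=a_ks_kUe_k$ give $(A+W)\Phi-\Phi\Theta=o(1)$, uniformly in the sizes of the $s_k$. Therefore
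\[
Y=\Phi\Theta\Phi^\top+(I-\Phi\Phi^\top)(A+W)(I-\Phi\Phi^\top)
\]
equals $A+\tilde W$ with $\tilde W=W+o(1)$.

We claim that, with probability tending to one, $Y$ has no unit eigenvector $\psi\perp\Phi$ with eigenvalue $z$ of modulus at least $C_\lambda$. Suppose it has one. Write $z=s+1/s$ with $|s|\ge\bar s$, and put $h=U^\top A\psi/s$. Then $\psi=s(z-\tilde W)^{-1}Uh$, so $\|h\|\asymp1$. The expansion $s/(z-y)=\sum_{j\ge0}s^{-j}q_j(y)$ converges uniformly for $|s|\ge\bar s$ and $y$ in a neighborhood of $[-2,2]$. Hence
\[
\psi=\sum_{j=0}^\ell s^{-j}U_jh+o(1).
\]
Up to an error $o(1)$ in Euclidean norm, $\Phi^\top\psi$ has coordinates $a_kh_k\sum_{j\le\ell}(ss_k)^{-j}$. The coefficients of the $h_k$ are bounded away from zero, so $\|h_\cK\|=o(1)$. Also $U^\top\psi=h+o(1)$ and $h_k=(s_k/s)(U^\top\psi)_k$. Thus $\|h_{\cK^c}\|\le(\underline s/\bar s)\|h_{\cK^c}\|+o(1)$. Together these give $\|h\|=o(1)$, a contradiction.

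\paragraph{Step 5: the errors.}
Steps 3 and 4 give $X=\Phi f(\Theta)\Phi^\top+o(1)$. The remainder has rank at most $4r$, so its Frobenius norm is $o_{\PP}(\sqrt r)$. The matrix $\Phi f(\Theta)\Phi^\top-A$ is an orthogonal direct sum over $k\le2r$, and the blocks $k$ and $r+k$ have opposite spectra. Let $k\le r$. If $x_k=0$, the block has the single nonzero eigenvalue $-s_k$. Otherwise it is $x_k\phi_k\phi_k^\top-s_kUe_ke_k^\top U^\top$. On its two-dimensional range it has trace $x_k-s_k$ and determinant
\[
-x_ks_k(1-a_k^2)=-(1+o(1))\,x_k/s_k,
\]
uniformly in $k$. Its two eigenvalues give both formulas in (i).\qed

\section{Proof of Theorem~\ref{thm:omega}}\label{app:omega}

Take an $r\times r$ Hadamard matrix and replace each entry by a constant $(n/r)\times(n/r)$ block. The resulting sign matrix has the form $S=(n/\sqrt r)U^\star V^{\star\top}$ with $\mu=1$. Put $p_{ij}=p$ where $S_{ij}=1$, and $p_{ij}=2p$ elsewhere. Then $p/p_{ij}=(3+S_{ij})/4$.

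Work on the events of Lemmas~\ref{lem:noise} and \ref{lem:path}, and normalize as in \eqref{eq:normal} with the value $\tau$ from Lemma~\ref{lem:locate}. Then $X=\cD(\Lc)/\tau$ solves problem $(1,\emptyset)$ with $\|Z\|\le1-\gamma$. Let $Y=\cD(U^\star V^{\star\top})=(\tau/a)A$, so that $\|Y\|_*=2r$. By Lemma~\ref{lem:struct}(a),
\[
\ip RA=\|X\|_*-\ip R\Delta\ge\|A\|_*-2\|\Delta\|_*\ge\|A\|_*-Cr .
\]
For $a\ge C\ts$ it follows that
\[
\ip GY=\ip RY-\ip ZY\ge2r-Cr\tau/a-2r(1-\gamma)\ge\gamma r .
\]
Let $x=\mathbf 1/\sqrt N$. Since $\Delta=-\cD([p/p_{ij}])\circ G$ and $\|G\|\le2$,
\[
\|\Delta\|\ge-x^\top\Delta x=\frac34x^\top Gx+\frac{\ip GY}{8\sqrt r}\ge\frac{\gamma\sqrt r}8-\frac32 .
\]
For $r\ge C$ this is at least $\gamma\sqrt r/16$.\qed

\end{document}
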